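\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\ve}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert#1\Bigr\rVert}
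\newcommand{\spr}[2]{\langle#1,#2\rangle}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\title[A short proof of a Glivenko--Cantelli theorem]
{A short proof of the Glivenko--Cantelli theorem for almost additive functions on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schumacher, Schwarzenberger and Veseli\'c proved that monotone, almost additive
functions of a finitely dependent random coloring of $\Z^d$ converge, after
normalization, almost surely in supremum norm. We give a short, self-contained
proof of their theorem and of its error estimate. In place of multivariate
Glivenko--Cantelli theory, we round the colors to finitely many values and bound
the rounding error by a telescoping sum.
\end{abstract}

\maketitle

\section{Introduction}

The Glivenko--Cantelli theorem makes the strong law of large numbers uniform in
a real parameter. Its textbook proof rounds the parameter up and down to a finite
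set of quantiles and uses monotonicity. In several variables, uniformity over all
bounded monotone functions can fail, for example for the uniform distribution on
a segment of the antidiagonal in the plane. Conditions under which it holds have
been studied in \cite{Blum,DeHardt,Steele,Wright}.

Uniform limits also occur in statistical physics. The eigenvalue counting
function of a random Schr\"odinger operator and the cluster counting function of
a percolation graph depend on a finite volume, on a random coloring of the
lattice and on a real threshold. As functions of the volume they are additive up
to boundary terms. For finitely many colors, Lenz, M\"uller and Veseli\'c
\cite{LMV} proved a Banach space valued ergodic theorem for such functions.
Schumacher, Schwarzenberger and Veseli\'c \cite{SSV17} admitted arbitrary real
colors, provided that the function is monotone in them. They later treated
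amenable groups \cite{SSV18}; see also the survey \cite{SSV19}. Recently, K\"amper
and the same authors \cite{KSSV} derived explicit concentration inequalities for
eigenvalue counting functions from bracketing and Orlicz norm estimates. That
setting differs from the one of \cite{SSV17}: no densities are assumed, but the
functions are monotone in the threshold.

We give a new proof of the two main theorems of \cite{SSV17}, stated below as
Theorems~\ref{thm:main} and~\ref{thm:quant}. The original proof, on which
\cite{SSV18} also relies, invokes a theorem of DeHardt and Wright. This theorem
characterizes the uniform law of large numbers for monotone functions by the mass
that the continuous parts of all marginals give to strictly monotone graphs.
The criterion is verified in \cite[Theorem~5.5]{SSV17} by induction and
disintegration, and the limit is constructed by a second tiling argument
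\cite[Lemma~6.1]{SSV17}. We need none of these three steps. The first two are
replaced by the elementary Lemma~\ref{lem:round} and a union bound. The third
disappears, because the normalized functions turn out to form a Cauchy sequence
themselves. Beyond basic measure theory, the proof uses only Hoeffding's
inequality.

The ideas we combine have earlier sources. The comparison with an average over
separated blocks is that of \cite{SSV17}, which builds on \cite{LMV}. Enclosing a
class of functions in finitely many brackets is the method of Blum \cite{Blum} and
DeHardt \cite{DeHardt}, and product measures were used as reference measures by
Stute \cite{Stute}. Closest to Lemma~\ref{lem:round} are the work of Gao and
Wellner \cite[Section~3.2]{GW}, who estimate the oscillation of a monotone
function on a cube one edge at a time, and the quantile grids of Harms and Yoshida
\cite{HY} for product distributions. Our contribution is to observe that a crude
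estimate of this kind, which handles atoms and densities in a few lines, suffices
for the whole theorem.

Section~\ref{sec:results} fixes the setting and states the theorems, and
Section~\ref{sec:idea} explains the rounding in a special case. The geometric
estimate is proved in Section~\ref{sec:blocks} and the probabilistic one in
Section~\ref{sec:GC}. They are combined in Section~\ref{sec:proof}. For
applications we refer to \cite[Sections~7 and~8]{SSV17}.

\section{Notation and main results}\label{sec:results}

Let $\cF$ be the family of finite subsets of $\Z^d$ and
$\Lambda_n:=\{0,\dots,n-1\}^d$. A \emph{cube} is a translate of some $\Lambda_n$.
Distances refer to the $\ell^1$-norm. The boundary $\partial^r\Lambda$ consists of
the points that lie within distance $r$ of both $\Lambda$ and
$\Z^d\setminus\Lambda$.

The set of colors is an arbitrary $\cA\subseteq\R$ with the trace of the Borel
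$\sigma$-algebra, and $\Omega:=\cA^{\Z^d}$ carries the product $\sigma$-algebra. We
write $(\tau_z\omega)_x:=\omega_{x+z}$ and
$\omega_\Lambda:=(\omega_x)_{x\in\Lambda}$. Throughout, $\PP$ is a fixed
probability measure on $\Omega$, and $\PP_\Lambda$ is the law of $\omega_\Lambda$.

\begin{Assumption}\label{ass}
The measure $\PP$ has the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item It is invariant under all $\tau_z$, $z\in\Z^d$.
\item There are $\sigma$-finite measures $\mu_z$ on $\cA$ such that
  $\PP_\Lambda\ll\bigotimes_{z\in\Lambda}\mu_z$ for all $\Lambda\in\cF$.
\item There is $r\in\N_0$ such that the restrictions of $\omega$ to finitely many
  finite sets are independent whenever these sets have pairwise distances greater
  than $r$.
\end{enumerate}
\end{Assumption}

In \cite{SSV17}, (M3) is expressed by the factorization of the densities from (M2).

Let $\B$ be the Banach space of bounded right-continuous functions $\R\to\R$, and
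let $\norm\cdot$ denote the supremum norm. A function $g\colon\cA^\Lambda\to\R$ is
\emph{monotone} if, for each $z\in\Lambda$, it is either everywhere nondecreasing
or everywhere nonincreasing in the coordinate $z$.

\begin{Definition}\label{def:adm}
We call $f\colon\cF\times\Omega\to\B$ \emph{admissible} if it has the following
properties.
\begin{enumerate}[label=(\roman*)]
\item Translation invariance: $f(\Lambda+z,\omega)=f(\Lambda,\tau_z\omega)$ for all
  $\Lambda,z,\omega$.
\item Locality: $f(\Lambda,\omega)=f_\Lambda(\omega_\Lambda)$ for some
  $f_\Lambda\colon\cA^\Lambda\to\B$.
\item Almost additivity: there is $b\colon\cF\to[0,\infty)$ such that
  \[
    \Norm{f(\Lambda,\omega)-\sum_i f(V_i,\omega)}\le\sum_i b(V_i)
  \]
  for every $\omega$ and every finite partition $(V_i)$ of a set $\Lambda\in\cF$.
  The function $b$ is translation invariant, satisfies
  $b(\Lambda)\le D_f\abs\Lambda$ for some $D_f>0$, and
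  $b(\Lambda)/\abs\Lambda\to0$ along cubes of strictly increasing side length.
\item Monotonicity: $x\mapsto f_\Lambda(x)(E)$ is monotone for all $\Lambda\in\cF$
  and $E\in\R$.
\item Boundedness: $\sup_\omega\norm{f(\{0\},\omega)}<\infty$.
\end{enumerate}
\end{Definition}

In \cite{SSV17} the directions of monotonicity in (iv) are also required to be
independent of $\Lambda$ and $E$. We shall not need this. Partitioning $\Lambda$
into singletons shows that
\[
  K_f:=\sup_{\Lambda\ne\emptyset,\,\omega}\frac{\norm{f(\Lambda,\omega)}}{\abs\Lambda}
  \le D_f+\sup_\omega\norm{f(\{0\},\omega)}<\infty .
\]

The main result is \cite[Theorem~2.6]{SSV17}.

\begin{Theorem}\label{thm:main}
Under Assumption~\ref{ass} there is a measurable set $\tilde\Omega$ with
$\PP(\tilde\Omega)=1$ and the following property. For every admissible $f$ there
is $f^*\in\B$ such that
\[
  \lim_{n\to\infty}\Norm{\frac{f(\Lambda_n,\omega)}{n^d}-f^*}=0
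  \qquad\text{for all }\omega\in\tilde\Omega .
\]
\end{Theorem}

For the quantitative version, let $n\ge m>2r$ and put
\[
  Q_m:=\{r,\dots,m-r-1\}^d,\qquad T_{m,n}:=m\Lambda_{\floor{n/m}},\qquad
  L_{m,n}^\omega:=\frac1{\abs{T_{m,n}}}\sum_{t\in T_{m,n}}\delta_{(\tau_t\omega)_{Q_m}} .
\]
The $\floor{n/m}^d$ \emph{blocks} $Q_m+t$, $t\in T_{m,n}$, lie in $\Lambda_n$ and
have pairwise distances greater than $r$. We write $\spr g\nu:=\int g\,d\nu$.
Integrals of $\B$-valued functions are taken pointwise in $E$, and measures are
completed where necessary; see Remark~\ref{rem:meas}.

For $K,D,D'>0$ and $r'\in\N$, let $\cU$ be the class of admissible $f$ with
$K_f\le K$, $D_f\le D$ and $b(\Lambda)\le D'\abs{\partial^{r'}\Lambda}$ for all
cubes $\Lambda$. Set
\[
  X_{m,n}(\omega):=\sup_{f\in\cU}\norm{\spr{f_{Q_m}}{L_{m,n}^\omega-\PP_{Q_m}}}.
\]

\begin{Theorem}\label{thm:quant}
Let Assumption~\ref{ass} hold and let $m>2r$.
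\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $n\ge m$, $\omega\in\Omega$ and $f\in\cU$,
  \[
    \Norm{\frac{f(\Lambda_n,\omega)}{n^d}-f^*}
    \le\frac{d(2K+D)m}{n}+\frac{4dr(K+D)+4D'(3r')^d}{m}+\frac{X_{m,n}(\omega)}{m^d}.
  \]
\item For all $\omega\in\tilde\Omega$ we have $X_{m,n}(\omega)\to0$ as $n\to\infty$.
\item For every $\ve>0$ there is $\beta=\beta(\ve,m,K)$ such that, for each
  $n\ge m$, we have $X_{m,n}\le\ve$ on a measurable set of probability at least
  \[
    1-\beta\exp\Bigl(-\frac{\ve^2}{8K^2m^{2d}}\floor{n/m}^d\Bigr).
  \]
\end{enumerate}
\end{Theorem}

\begin{Remark}
Theorem~\ref{thm:quant} contains \cite[Theorem~2.8]{SSV17}. There the exponential
rate in (c) is not specified, and the first two terms in (a) are replaced, for
$n>2m>4r$, by
\[
  2^{2d+1}\Bigl(\frac{(2K+D)m^d+D'r'^{\,d}}{n-2m}
  +\frac{2(K+D)r^d+3D'r'^{\,d}}{m-2r}\Bigr).
\]
This is larger, since $dm\le2^{2d+1}m^d$, $4dr\le2^{2d+2}r^d$ and
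$4\cdot3^d\le3\cdot2^{2d+1}$. For $m\le2r$ the blocks are empty, so (b) and (c)
are trivial. Letting first $n$ and then $m$ tend to infinity in (a) shows that the
convergence in Theorem~\ref{thm:main} is uniform over $\cU$.
\end{Remark}

\section{Illustration of the rounding argument}\label{sec:idea}

By almost additivity, $f(\Lambda_n,\omega)/n^d$ is close to an average over
independent blocks. If there were only finitely many colors, this average would
be determined by finitely many pattern frequencies, and uniformity in $E$ would be
automatic.

Suppose instead that the colors are independent and uniform on $[0,1]$, and let
$g$ be a nondecreasing $[0,1]$-valued function of the $k$ colors in a block.
Rounding all colors down or up to multiples of $1/q$ gives a lower and an upper
bound for $g$, each of which sees only finitely many patterns. A color rounded
down is uniform on $\{0,\frac1q,\dots,\frac{q-1}q\}$, and a color rounded up is
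uniform on $\{\frac1q,\dots,1\}$. Switching one coordinate from down to up
therefore changes the expectation by at most $1/q$. Hence the expectations of the
two bounds differ by at most $k/q$, whatever $g$ is.

In general we round to quantiles. Heavy atoms are then grid points and are not
moved at all. Dependence within a block is dealt with by truncating the density
from (M2).

\section{Approximation via block averages}\label{sec:blocks}

Let $f$ be admissible, and let $K,D>0$ satisfy $K\ge K_f$ and $D\ge D_f$. For
$m>2r$ put
\[
  \eta_m:=\frac{b(Q_m)}{m^d}+\frac{2dr(K+D)}m .
\]
Since $Q_m$ is a cube of side length $m-2r$, property (iii) gives $\eta_m\to0$.

\begin{Lemma}\label{lem:blocks}
For all $n\ge m>2r$ and all $\omega\in\Omega$,
\[
  \Norm{\frac{f(\Lambda_n,\omega)}{n^d}-\frac{\spr{f_{Q_m}}{L_{m,n}^\omega}}{m^d}}
  \le\eta_m+\frac{d(2K+D)m}n .
\]
\end{Lemma}

\begin{proof}
Write $N:=\abs{T_{m,n}}$ and $\theta:=Nm^d/n^d\le1$. By (i) and (ii),
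\[
  A:=\frac{\spr{f_{Q_m}}{L_{m,n}^\omega}}{m^d}
  =\frac1{Nm^d}\sum_{t\in T_{m,n}}f(Q_m+t,\omega),
\]
so $\norm A\le K$. Let $R$ be the part of $\Lambda_n$ outside the blocks.
Bernoulli's inequality yields
\[
  1-\theta\le\frac{dm}n,\qquad
  \frac{\abs R}{n^d}=1-\theta\Bigl(1-\frac{2r}m\Bigr)^d\le\frac{dm}n+\frac{2dr}m .
\]
Apply (iii) to the partition of $\Lambda_n$ into the blocks and $R$, omitting $R$
if it is empty. As $b(R)+\norm{f(R,\omega)}\le(K+D)\abs R$, we get
\[
  \Norm{\frac{f(\Lambda_n,\omega)}{n^d}-\theta A}
  \le\frac{Nb(Q_m)+(K+D)\abs R}{n^d}\le\eta_m+\frac{d(K+D)m}n .
\]
Adding $\norm{\theta A-A}\le Kdm/n$ finishes the proof.
\end{proof}

\section{Glivenko--Cantelli theory via rounding}\label{sec:GC}

The next lemma is the only place where (M2) is used.

\begin{Lemma}\label{lem:round}
Let $\emptyset\ne\Lambda\in\cF$ and $\ve>0$. There is a finite partition $\cC$ of
$\cA^\Lambda$ into measurable cells such that every monotone
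$g\colon\cA^\Lambda\to[0,1]$ admits functions $g^-,g^+$ which are constant on each
cell and satisfy
\[
  0\le g^-\le g\le g^+\le1,\qquad\spr{g^+-g^-}{\PP_\Lambda}\le\ve .
\]
\end{Lemma}

\begin{proof}
Number the sites of $\Lambda$ by $1,\dots,k$. A nonzero $\sigma$-finite measure is
equivalent to a probability measure, so we may assume that $\mu_1,\dots,\mu_k$ are
probability measures. Let $\rho$ be the density of $\PP_\Lambda$ with respect to
$\mu:=\mu_1\otimes\dots\otimes\mu_k$. Choose $c>0$ with
$\PP_\Lambda(\rho>c)\le\ve/2$, and put $\delta:=\ve/(2ck)$.

Let the finite set $S$ consist of $\pm\infty$ and the quantiles of order
$\delta,2\delta,\ldots<1$ of all the $\mu_j$, viewed as measures on $\R$. Then each
open interval between consecutive points of $S$ has $\mu_j$-mass at most $\delta$,
for every $j$. For $a\in\cA$ let
\[
  a^-:=\max\{s\in S\mid s\le a\},\qquad a^+:=\min\{s\in S\mid s\ge a\}.
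\]
Every monotone $h\colon S\to[0,1]$ satisfies
\begin{equation}\label{eq:onedim}
  \int\abs{h(a^+)-h(a^-)}\,d\mu_j(a)\le\delta .
\end{equation}
Indeed, the integrand vanishes on $S$, the interval between consecutive points
$s<s'$ contributes at most $\delta\abs{h(s')-h(s)}$, and these increments of $h$
sum to at most $1$.

Round $x\in\cA^k$ coordinatewise, and let $\cC$ consist of the level sets of
$x\mapsto(x^-,x^+)$. Reversing the order in one coordinate merely exchanges the two
roundings there and affects neither $\cC$ nor \eqref{eq:onedim}. We may therefore
assume that $g$ is nondecreasing in every coordinate. With $\sup\emptyset:=0$,
\[
  G(u):=\sup\{g(y)\mid y\in\cA^k,\ y\le u\}
\]
defines a nondecreasing extension $G\colon[-\infty,\infty]^k\to[0,1]$ of $g$. The
functions $g^\pm(x):=G(x^\pm)$ are constant on cells, and $g^-\le g\le g^+$. Now
telescope:
\[
  g^+(x)-g^-(x)=\sum_{j=1}^k\bigl[
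  G(x_1^+,\dots,x_{j-1}^+,x_j^+,x_{j+1}^-,\dots,x_k^-)
  -G(x_1^+,\dots,x_{j-1}^+,x_j^-,x_{j+1}^-,\dots,x_k^-)\bigr].
\]
Each summand is constant on cells, hence measurable. Integrating the $j$-th one
first over $x_j$ and using \eqref{eq:onedim} gives $\spr{g^+-g^-}\mu\le k\delta$.
Since $0\le g^+-g^-\le1$, we conclude that
\[
  \spr{g^+-g^-}{\PP_\Lambda}\le c\spr{g^+-g^-}\mu+\PP_\Lambda(\rho>c)
  \le ck\delta+\frac\ve2=\ve .\qedhere
\]
\end{proof}

\begin{Remark}\label{rem:meas}
Letting $\ve\to0$ along a sequence encloses $g$ between two measurable functions
that agree $\PP_\Lambda$-almost everywhere. Thus every bounded monotone function is
measurable for the completion of $\PP_\Lambda$, and no measurability has to be
assumed of $f$.
\end{Remark}

For $n\ge m>2r$ define
\[
  \Delta_{m,n}(\omega):=\sup\bigl\{\abs{\spr g{L_{m,n}^\omega-\PP_{Q_m}}}
  \bigm| g\colon\cA^{Q_m}\to[0,1]\text{ monotone}\bigr\}.
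\]
We use Hoeffding's inequality \cite[Theorem~1]{Hoeffding}: the average of $N$
independent $[0,1]$-valued random variables exceeds its expectation by more than
$\ve$ with probability at most $e^{-2N\ve^2}$.

\begin{Proposition}\label{prop:GC}
For $m>2r$ and $\ve>0$ there is $\beta=\beta(\ve,m)$ such that, for each $n\ge m$,
we have $\Delta_{m,n}\le2\ve$ outside a measurable set of probability at most
$\beta\exp(-2\ve^2\floor{n/m}^d)$. Moreover, there is a measurable set
$\tilde\Omega$ of probability one on which $\lim_{n\to\infty}\Delta_{m,n}=0$ for
all $m>2r$.
\end{Proposition}

\begin{proof}
Take $\cC$ from Lemma~\ref{lem:round} for $\Lambda=Q_m$, and abbreviate
$L:=L_{m,n}^\omega$ and $P:=\PP_{Q_m}$. For monotone $g$ with values in $[0,1]$,
\[
  \spr g{L-P}\le\spr{g^+}{L-P}+\spr{g^+-g^-}P
  \le\sum_{C\in\cC}\max\{L(C)-P(C),0\}+\ve .
\]
The same bound applies to $1-g$. Hence, with $B$ ranging over the $2^{\abs\cC}$
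unions of cells,
\begin{equation}\label{eq:cells}
  \Delta_{m,n}(\omega)\le\ve+\max_B\bigl(L(B)-P(B)\bigr).
\end{equation}
By (M1) and (M3), $L(B)$ is an average of $\floor{n/m}^d$ independent indicator
variables with mean $P(B)$. Hoeffding's inequality and a union bound give the first
claim with $\beta=2^{\abs\cC}$. The probabilities are summable in $n$, so the
second claim follows from the Borel--Cantelli lemma, applied for all $m>2r$ and all
rational $\ve>0$.
\end{proof}

\section{Passage to the limit, proof of Theorems \ref{thm:main} and \ref{thm:quant}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\tilde\Omega$ from Proposition~\ref{prop:GC}, and let $f,K,D,\eta_m$ be as in
Section~\ref{sec:blocks}. For every $E\in\R$, the function
$\frac12+f_{Q_m}(\cdot)(E)/(2Km^d)$ is monotone with values in $[0,1]$. Therefore
\begin{equation}\label{eq:stoch}
  \norm{\spr{f_{Q_m}}{L_{m,n}^\omega-\PP_{Q_m}}}\le2Km^d\Delta_{m,n}(\omega).
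\end{equation}
Let $F_m:=\spr{f_{Q_m}}{\PP_{Q_m}}/m^d$, which is a bounded, nonrandom function of
$E$. For $\omega\in\tilde\Omega$, Lemma~\ref{lem:blocks} and \eqref{eq:stoch} give
\[
  \limsup_{n\to\infty}\Norm{\frac{f(\Lambda_n,\omega)}{n^d}-F_m}\le\eta_m
  \qquad\text{for all }m>2r .
\]
Since $\eta_m\to0$, the sequence $(f(\Lambda_n,\omega)/n^d)_n$ is Cauchy in $\B$.
Its limit $f^*\in\B$ satisfies
\begin{equation}\label{eq:bias}
  \norm{F_m-f^*}\le\eta_m\qquad\text{for all }m>2r .
\end{equation}
Thus $f^*=\lim_mF_m$, and this function does not depend on $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
By \eqref{eq:stoch} we have $X_{m,n}\le2Km^d\Delta_{m,n}$. So (b) and (c) follow
from Proposition~\ref{prop:GC}, used with $\ve/(4Km^d)$ in place of $\ve$. For (a),
Lemma~\ref{lem:blocks} and \eqref{eq:bias} show that, for every $\omega\in\Omega$,
\[
  \Norm{\frac{f(\Lambda_n,\omega)}{n^d}-f^*}
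  \le\frac{d(2K+D)m}n+2\eta_m+\frac{X_{m,n}(\omega)}{m^d}.
\]
It remains to bound $\eta_m$. With $\ell:=m-2r\ge1$, convexity of
$t\mapsto\max\{t,0\}^d$ and the binomial formula give
\[
  \abs{\partial^{r'}Q_m}\le(\ell+2r')^d-\max\{\ell-2r',0\}^d
  \le2\bigl((\ell+2r')^d-\ell^d\bigr)\le2(3r')^dm^{d-1}.
\]
Hence $2\eta_m\le\bigl(4dr(K+D)+4D'(3r')^d\bigr)/m$.
\end{proof}

\begin{Remark}
The same argument shows that Theorem~\ref{thm:main} remains true if (M3) is replaced
by ergodicity of $\PP$. Use the notation above with $r=0$, so that $Q_m=\Lambda_m$,
and define $L_{m,n}^\omega$, for $n\ge2m$, by averaging over all
$t\in\Lambda_{n-m+1}$. Each residue class of such $t$ modulo $m\Z^d$ gives disjoint
blocks that cover all but a fraction of at most $2dm/n$ of $\Lambda_n$. So the proof
of Lemma~\ref{lem:blocks} applies to each class with $2m/n$ in place of $m/n$, and by
convexity the resulting bound holds for the new $L_{m,n}^\omega$. The pointwise
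ergodic theorem \cite[Chapter~2]{Keller} states that
$n^{-d}\sum_{t\in\Lambda_n}\varphi(\tau_t\omega)\to\int\varphi\,d\PP$ almost surely
for bounded measurable $\varphi$. Hence the maximum in \eqref{eq:cells} tends to zero
almost surely for each $m$ and each rational $\ve>0$. This gives the second claim of
Proposition~\ref{prop:GC}, and the proof of Theorem~\ref{thm:main} goes through
unchanged.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Blum}
J.~R. Blum, \emph{On the convergence of empiric distribution functions},
Ann. Math. Statist. \textbf{26} (1955), 527--529.

\bibitem{DeHardt}
J.~DeHardt, \emph{Generalizations of the Glivenko--Cantelli theorem},
Ann. Math. Statist. \textbf{42} (1971), 2050--2055.

\bibitem{GW}
F.~Gao and J.~A. Wellner, \emph{Entropy estimate for high-dimensional monotonic
functions}, J. Multivariate Anal. \textbf{98} (2007), 1751--1764;
arXiv:math/0512641.

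\bibitem{HY}
N.~Harms and Y.~Yoshida, \emph{Downsampling for testing and learning in product
distributions}, arXiv:2007.07449.

\bibitem{Hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables},
J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{KSSV}
M.~K\"amper, C.~Schumacher, F.~Schwarzenberger and I.~Veseli\'c,
\emph{Quantitative concentration inequalities for the uniform approximation of the
IDS}, arXiv:2602.18214.

\bibitem{Keller}
G.~Keller, \emph{Equilibrium states in ergodic theory},
Cambridge University Press, 1998.

\bibitem{LMV}
D.~Lenz, P.~M\"uller and I.~Veseli\'c, \emph{Uniform existence of the integrated
density of states for models on $\Z^d$}, Positivity \textbf{12} (2008), 571--589;
arXiv:math-ph/0607063.

\bibitem{SSV17}
C.~Schumacher, F.~Schwarzenberger and I.~Veseli\'c, \emph{A Glivenko--Cantelli
theorem for almost additive functions on lattices}, Stochastic Process. Appl.
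\textbf{127} (2017), 179--208; arXiv:1606.07664.

\bibitem{SSV18}
C.~Schumacher, F.~Schwarzenberger and I.~Veseli\'c, \emph{Glivenko--Cantelli theory,
Ornstein--Weiss quasi-tilings, and uniform ergodic theorems for distribution-valued
fields over amenable groups}, Ann. Appl. Probab. \textbf{28} (2018), 2417--2450;
arXiv:1711.07525.

\bibitem{SSV19}
C.~Schumacher, F.~Schwarzenberger and I.~Veseli\'c, \emph{Uniform existence of the
IDS on lattices and groups}, arXiv:1901.08834.

\bibitem{Steele}
J.~M. Steele, \emph{Empirical discrepancies and subadditive processes},
Ann. Probab. \textbf{6} (1978), 118--127.

\bibitem{Stute}
W.~Stute, \emph{On a generalization of the Glivenko--Cantelli theorem},
Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{35} (1976), 167--175.

\bibitem{Wright}
F.~T. Wright, \emph{The empirical discrepancy over lower layers and a related law of
large numbers}, Ann. Probab. \textbf{9} (1981), 323--329.

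\end{thebibliography}

\end{document}
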